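\documentclass{llncs}
\usepackage{amssymb,amsmath,xspace}
\usepackage[utf8]{inputenc}

\def\harm{\textsc{Min Harmonious Coloring}\xspace}
\def\opt{\mathrm{opt}}
\def\F{\mathbb{F}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{The Approximation Threshold of Harmonious Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A proper vertex coloring is harmonious if no two edges receive the same pair of
colors. Minimizing the number of colors is known to be APX-hard, but to our
knowledge it has been open whether a constant-factor approximation exists. We
show that none does unless P${}={}$NP, and we determine the exponent of the
best possible ratio.

On $n$-vertex graphs the problem admits a $5n^{1/3}$-approximation in
polynomial time, while for every $\varepsilon>0$ it is NP-hard to approximate
within $n^{1/3-\varepsilon}$, even on bipartite graphs and on split graphs. The
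same algorithm and reduction give the thresholds $m^{1/4}$, $\Delta^{1/2}$ and
$\opt^{1/2}$ in terms of the number of edges, the maximum degree and the
optimum.

We also determine the threshold at every polynomial edge density, and on
regular graphs, where it is $n^{1/4}$. All results hold for the
line-distinguishing chromatic number as well.
\end{abstract}

\section{Introduction}

Coloring problems are among the hardest to approximate. For the chromatic
number, no polynomial-time algorithm improves on the trivial ratio $n$ by a
polynomial factor, unless P${}={}$NP~\cite{FK98,Z07}. Additional constraints on
the coloring can make approximation easier, because they force the optimum up.
If vertices at distance two must also receive different colors, for instance,
the best ratio drops to about $\sqrt n$~\cite{M83,AGH00}.

This paper is about a classical variant that is more constrained still. A
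proper vertex coloring is \emph{harmonious} if every unordered pair of colors
appears on at most one edge, so that an edge can be identified from the colors
of its ends. The least number of colors in such a coloring of $G$ is the
\emph{harmonious chromatic number} $h(G)$, and \harm is the problem of finding
a coloring that attains it. If the coloring is not required to be proper, one
obtains the \emph{line-distinguishing chromatic number} $\lambda(G)$. Both
notions go back to the early 1980s~\cite{FHP82,HK83}.

Our goal is to find out how well these numbers can be approximated. Every
harmonious coloring is a distance-two coloring, so one may expect the hardness
of the latter problem to carry over. The obstacle is that a graph with $m$
edges needs $\Omega(\sqrt m)$ colors whatever its structure. The edges that a
reduction uses to create conflicts thus raise the optimum of its YES instances
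too. It turns out that this effect lowers the exponent from $1/2$ to exactly
$1/3$.

\medskip
\noindent\textbf{Previous work:} The complexity of the problem was first
studied by Hopcroft and Krishnamoorthy~\cite{HK83}. Computing $h(G)$ is NP-hard
already on trees~\cite{EM95}, and on interval and permutation
graphs~\cite{AIN07}. Parameterized algorithms are given in~\cite{KPPRT19}.

A long line of work bounds $h(G)$ by simple parameters. McDiarmid and
Luo~\cite{ML91} showed that $h(G)=O(\Delta\sqrt n)$, where $\Delta$ is the
maximum degree. Further bounds are due to Edwards and McDiarmid~\cite{EM94} and
to Edwards~\cite{E98}. For fixed $\Delta$, Edwards~\cite{E97} proved that
$h(G)=(1+o(1))\sqrt{2m}$.

On approximation, the closest work is that of Marinescu-Ghemeci, Obreja and
Popa~\cite{MOP24}. They show that \harm is APX-hard and that the natural greedy
algorithm can be off by a factor $\Omega(\sqrt n)$. We know of no earlier
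result that excludes a constant ratio. For distance-two coloring,
McCormick~\cite{M83} gave an $O(\sqrt n)$-approximation, and Agnarsson,
Greenlaw and Halld\'orsson~\cite{AGH00} proved hardness within
$n^{1/2-\varepsilon}$ by a reduction from the chromatic number. As in that line
of work, our reductions turn adjacency in the input into the existence of a
common neighbor.

\medskip
\noindent\textbf{Summary of results:} We give upper and lower bounds that match
up to an arbitrarily small $\varepsilon>0$ in the exponent. All algorithms and
reductions are deterministic, and the only assumption is P${}\ne{}$NP.
\begin{itemize}
\item On general graphs, \harm has a $5n^{1/3}$-approximation and no
$n^{1/3-\varepsilon}$-approximation. The lower bound holds on bipartite graphs
and on split graphs.
\item In terms of other parameters, the thresholds are $m^{1/4}$,
$\Delta^{1/2}$, $\opt^{1/2}$ and $D$, where $D$ is the degeneracy. A single
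family of instances is hard for all of them.
\item On graphs with $\Theta(n^\alpha)$ edges, where $1\le\alpha<2$, the
threshold is $n^{\gamma}$ with $\gamma=\min\{\alpha/4,\,1-\alpha/2\}$. The
hardest graphs therefore have about $n^{4/3}$ edges.
\item On regular graphs there is a $4n^{1/4}$-approximation and no
$n^{1/4-\varepsilon}$-approximation.
\end{itemize}
The algorithms use a greedy argument of a known kind. The main contribution is
the lower bounds, which show that no polynomial-time algorithm beats this
argument by a polynomial factor.

\section{Preliminaries and Baseline Bounds}

Graphs are finite and simple, and $G$ always has $n$ vertices, $m\ge1$ edges
and maximum degree $\Delta$. Its degeneracy $D$ is the least integer for which
the vertices can be ordered so that each has at most $D$ earlier neighbors. We
write $\chi(H)$ for the chromatic number of $H$, and $[p]=\{1,\dots,p\}$.

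In a line-distinguishing coloring, two vertices with a common neighbor have
different colors. Also, $k$ colors provide only $k(k+1)/2\le k^2$ unordered
pairs, counting those with a repeated color. Hence
\begin{equation}\label{eq:lb}
h(G)\ \ge\ \lambda(G)\ \ge\ \max\{\Delta,\sqrt m\}.
\end{equation}

We treat $h$ and $\lambda$ together. Our algorithms output a harmonious
coloring with at most $\rho\lambda(G)$ colors. Our lower bounds exclude even
the computation of a \emph{$\rho$-estimate}, by which we mean a number $z$ with
$\lambda(G)\le z\le\rho h(G)$. A $\rho$-approximation for either problem yields
such a number.

\subsubsection*{Algorithms}

The basic procedure colors the vertices one at a time and retires a color once
its vertices are incident with too many edges. Greedy bounds of this type go
back to~\cite{ML91,EM94}. We prove the version that we need.

\begin{lemma}\label{lem:greedy}
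Let $d\ge1$ and $X\subseteq V(G)$. Suppose we are given an ordering of $V(G)$
that starts with $X$ and in which every vertex outside $X$ has at most $d$
earlier neighbors. Then a harmonious coloring with at most
\[
|X|+3d\Delta+3\sqrt{dm}+1
\]
colors can be found in polynomial time.
\end{lemma}

\begin{proof}
Put $t=\sqrt{2m/d}$. The \emph{load} of a color is the sum of the degrees in
$G$ of the vertices that have it. We color the vertices in the given order and
maintain three properties.
\begin{enumerate}
\item[(a)] Colored vertices at distance one or two in $G$ have different
colors.
\item[(b)] Edges with both ends colored have pairwise different color pairs.
\item[(c)] Every color has load less than $t+\Delta$.
\end{enumerate}
Each vertex of $X$ gets a private color, which is never used again. At this
point (a)--(c) hold. The other vertices are colored with positive integers. The
next vertex $v$ receives the least integer $c$ that none of the following rules
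excludes.

First, we exclude the colors of all colored vertices within distance two of
$v$. Each of the at most $d$ colored neighbors of $v$ accounts for at most
$\Delta$ such vertices, itself included. An uncolored neighbor lies outside $X$
and comes after all colored vertices, so it has at most $d$ colored neighbors.
This rule therefore excludes at most $2d\Delta$ colors.

Second, for every colored neighbor $u$ of $v$, we exclude the colors that
already appear on some edge together with the color of $u$. By (c), this
excludes at most $d(t+\Delta)$ colors.

Third, we exclude the colors of load at least $t$. The loads sum to at most
$2m$, so there are at most $2m/t$ of these.

The first rule preserves (a) and the third preserves (c). By the second rule,
the edges from $v$ to its colored neighbors receive pairs that were not used
before. These pairs also differ from each other, since by (a) the colored
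neighbors of $v$ have distinct colors. So (b) is preserved, and the final
coloring is harmonious. Finally,
\[
c\ \le\ 3d\Delta+dt+2m/t+1\ =\ 3d\Delta+2\sqrt{2dm}+1,
\]
and $2\sqrt2<3$.~\qed
\end{proof}

\subsubsection*{Hardness}

The only hardness result that we use is Zuckerman's derandomization of a
theorem of Feige and Kilian~\cite{FK98}.

\begin{theorem}[\cite{Z07}]\label{thm:Z}
For every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of
an $N$-vertex graph within a factor $N^{1-\varepsilon}$.
\end{theorem}

Since $\varepsilon$ is arbitrary and small graphs can be solved exactly, ratio
$O(N^{1-\varepsilon})$ is excluded as well.

Our reductions take many copies of the vertex set of a graph $H$ and force
different copies to use disjoint sets of colors. Let $A$ be a finite nonempty
set. We call $G$ an \emph{$A$-replication} of $H$ if
$A\times V(H)\subseteq V(G)$ and the following hold.
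\begin{enumerate}
\item[(R1)] If $a\ne a'$, then $(a,v)$ and $(a',v')$ have a common neighbor,
for all $v,v'\in V(H)$.
\item[(R2)] If $vv'\in E(H)$, then $(a,v)$ and $(a,v')$ have a common neighbor,
for all $a\in A$.
\end{enumerate}
The vertices in $A\times V(H)$ are called \emph{items}.

\begin{lemma}\label{lem:rep}
If $G$ is an $A$-replication of $H$, then $\lambda(G)\ge|A|\chi(H)$. If
moreover $h(G)\le C|A|\chi(H)$, then every $\rho$-estimate $z$ for $G$
satisfies
\[
\chi(H)\ \le\ z/|A|\ \le\ C\rho\,\chi(H).
\]
\end{lemma}

\begin{proof}
Take a line-distinguishing coloring of $G$. By (R2), its restriction to each
set $\{a\}\times V(H)$ is a proper coloring of $H$. By (R1), no color appears
in two of these sets. This proves the first claim, and the second follows from
$\lambda(G)\le z\le\rho h(G)$.~\qed
\end{proof}

It remains to supply the common neighbors so economically that coloring them
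costs only $O(|A|)$ colors, with $A$ as small as possible.

\section{General Graphs}

In this section we show that the threshold for \harm is $n^{1/3}$. We start
with the algorithm, which gives private colors to the vertices of large degree
and colors the rest greedily.

\begin{theorem}\label{thm:alg}
In polynomial time one can find a harmonious coloring of $G$ with at most
$9\sqrt{m\Delta}$ colors and at most $\rho\lambda(G)$ colors, where
\[
\rho=\min\bigl\{5n^{1/3},\ 9m^{1/4},\ 9\Delta^{1/2},\ 9\lambda(G)^{1/2},\ 7D,\
n/\sqrt m\bigr\}.
\]
\end{theorem}

\begin{proof}
Let $d=\min\{\Delta,\sqrt{m/\Delta}\}$, which is at least $1$ since
$m\ge\Delta$. Let $X$ be the set of vertices of degree more than $d$. If
$d=\Delta$ then $X$ is empty, and otherwise $|X|\le 2m/d=2\sqrt{m\Delta}$. We
apply Lemma~\ref{lem:greedy} to any ordering that starts with $X$. As
$d\Delta\le\sqrt{m\Delta}$ and $dm\le m\Delta$, it uses at most
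$(2+3+3+1)\sqrt{m\Delta}$ colors.

We apply the lemma a second time, with $X=\emptyset$, $d=D$ and a degeneracy
ordering, and keep the better of the two colorings. Let $z$ be its number of
colors, so that $z\le n$, and write $k=\lambda(G)$. We now use~\eqref{eq:lb}
repeatedly.

The second coloring gives $z\le(3D+3\sqrt D+1)k\le7Dk$. From $k\ge\sqrt m$ we
get $z/k\le n/\sqrt m$ and $z/k\le9\Delta^{1/2}\le9k^{1/2}$. From
$k\ge(\Delta\sqrt m)^{1/2}$ we get $z/k\le9m^{1/4}$. Finally,
\[
z\ \le\ \min\{9k^{3/2},\,n\}\ \le\ (9k^{3/2})^{2/3}\,n^{1/3}\ \le\ 5n^{1/3}k,
\]
which completes the proof.~\qed
\end{proof}

This calculation indicates what a hard instance must look like. To have a gap
of about $q$ on $q^3$ vertices, its optimum should be about $q^2$. It can then
have at most about $q^4$ edges and maximum degree about $q^2$, and yet almost
all pairs among $q^3$ items need a common neighbor.

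Lines in affine planes have these parameters. Lines of different slopes meet,
and lines of equal slope do not. A single plane has too few slopes, so we use
several planes side by side. This is a standard way of building qualitatively
independent partitions; see~\cite{PPR83}.

Let $H$ be a graph on $N\ge2$ vertices. Choose a prime $q$ with $N\le q\le2N$
and add isolated vertices to $H$, so that $V(H)$ can be identified with the
field $\F_q$. This does not change $\chi(H)$. For an integer $t\ge2$ and a
nonempty set $A\subseteq\F_q^{\,t}$, we define a bipartite graph $G(H,A)$. One
side consists of the items $(a,v)\in A\times\F_q$. The other consists of
\emph{hubs} of two kinds.
\begin{itemize}
\item For every $(j,x,y)\in[t]\times\F_q\times\F_q$ there is a \emph{point
hub}. It is adjacent to the items $(a,v)$ with $y=a_jx+v$.
\item For every $e\in E(H)$ there is an \emph{edge hub}. It is adjacent to the
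items $(a,v)$ with $v\in e$.
\end{itemize}
There are at most $(t+1)q^2$ hubs. The item $(a,v)$ has degree $tq+\deg_H(v)$,
which lies between $tq$ and $(t+1)q$.

\begin{lemma}\label{lem:planes}
The graph $G=G(H,A)$ is an $A$-replication of $H$, and
\[
h(G)\ \le\ |A|\chi(H)+(t+1)q^2 .
\]
Both statements remain true if the hubs are made into a clique.
\end{lemma}

\begin{proof}
Let $(a,v)$ and $(a',v')$ be distinct items. If $a\ne a'$, choose $j$ with
$a_j\ne a'_j$. The equation $a_jx+v=a'_jx+v'$ has a solution $x\in\F_q$, and
the point hub $(j,x,a_jx+v)$ is adjacent to both items. If $a=a'$, then
$v\ne v'$ and the equation has no solution for any $j$. In that case the two
items share a hub if and only if $vv'\in E(H)$. This proves (R1) and (R2).

Let $c$ be an optimal proper coloring of $H$. Give the item $(a,v)$ the color
$(a,c(v))$, and give every hub a private color. No two items are adjacent, so
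the coloring is proper. By the previous paragraph, two items of the same color
never share a hub. The color pair of an item--hub edge determines the hub, and
hence also the item. The color pair of an edge between two hubs determines both
ends. So the coloring is harmonious, with or without the clique.~\qed
\end{proof}

\begin{theorem}\label{thm:hard}
Let $0<\varepsilon<1/4$. Unless \textup{P${}={}$NP}, no polynomial-time
algorithm computes a $\rho$-estimate on bipartite graphs, for any of
\[
\rho=n^{1/3-\varepsilon},\quad m^{1/4-\varepsilon},\quad
\Delta^{1/2-\varepsilon},\quad h(G)^{1/2-\varepsilon},\quad D^{1-\varepsilon}.
\]
For the first four ratios, the same is true on split graphs.
\end{theorem}

\begin{proof}
Given $H$, take $t=2$ and $A=\F_q^{\,2}$, and build $G=G(H,A)$ in polynomial
time. By Lemma~\ref{lem:planes},
\[
h(G)\ \le\ q^2(\chi(H)+3)\ \le\ 4|A|\chi(H).
\]
By Lemma~\ref{lem:rep}, if $z$ is a $\rho$-estimate for $G$, then $z/q^2$
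approximates $\chi(H)$ within $4\rho$.

The graph $G$ has $q^3$ items, each of degree at most $3q$, and at most $3q^2$
hubs. A point hub has degree $q^2$ and an edge hub has degree $2q^2$. Thus
\[
n=O(q^3),\qquad m=O(q^4),\qquad \Delta=O(q^2),
\]
and listing the hubs first shows that $D\le3q$. If the hubs are made into a
clique, then $G$ becomes a split graph and the three displayed bounds still
hold. Each ratio in the statement other than $h(G)^{1/2-\varepsilon}$ is
therefore $O(q^{1-\varepsilon})=O(N^{1-\varepsilon})$, and
Theorem~\ref{thm:Z} applies.

For $\rho=h(G)^{1/2-\varepsilon}$, we output $\min\{q,\,z/q^2\}$, which is at
least $\chi(H)$. If $\chi(H)\ge q^{\varepsilon}$, the output is at most
$q\le q^{1-\varepsilon}\chi(H)$. Otherwise $h(G)\le4q^{2+\varepsilon}$, and so
\[
\rho\ \le\ 2q^{(2+\varepsilon)(1/2-\varepsilon)}\ \le\ 2q^{1-\varepsilon}.
\]
In both cases we approximate $\chi(H)$ within $O(N^{1-\varepsilon})$.~\qed
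\end{proof}

\section{Graphs of Prescribed Density}

The instances of Theorem~\ref{thm:hard} have $\Theta(n^{4/3})$ edges. By
Theorem~\ref{thm:alg}, both sparser and denser graphs are easier to
approximate. In this section we show that the ratios given there have the right
exponent at every density.

\begin{theorem}\label{thm:density}
Fix a rational $\alpha$ with $1\le\alpha<2$, and let
$\gamma=\min\{\alpha/4,\,1-\alpha/2\}$. On graphs with $m=\Theta(n^\alpha)$, a
harmonious coloring with $O(n^\gamma)\lambda(G)$ colors can be found in
polynomial time. Conversely, there is a class of graphs with
$m=\Theta(n^\alpha)$ on which, for every $0<\varepsilon<\gamma$, no
polynomial-time algorithm computes an $n^{\gamma-\varepsilon}$-estimate, unless
\textup{P${}={}$NP}.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:alg} gives the ratio
$\min\{9m^{1/4},\,n/\sqrt m\}=O(n^\gamma)$.

For the converse, we build in polynomial time an $A$-replication $G$ of $H$
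with
\[
h(G)=O(|A|\chi(H)),\qquad m=\Theta(n^\alpha),\qquad n^\gamma=\Theta(q).
\]
Here all constants depend only on $\alpha$. By Lemma~\ref{lem:rep}, an
$n^{\gamma-\varepsilon}$-estimate then approximates $\chi(H)$ within
$O(q^{1-\varepsilon/\gamma})$, and Theorem~\ref{thm:Z} applies.

Suppose first that $\alpha\le4/3$, so that $\gamma=\alpha/4$. The graph
$G(H,\F_q^{\,2})$ has $\Theta(q^3)$ vertices and $\Theta(q^4)$ edges. We add
$\lceil q^{4/\alpha}\rceil$ isolated vertices, which need no new color. Since
$4/\alpha\ge3$, we obtain $n=\Theta(q^{4/\alpha})$, and the three conditions
hold.

Suppose now that $\alpha>4/3$, so that $\gamma=1-\alpha/2$. Let
$\beta=\alpha/(2-\alpha)>2$ and $t=\lceil\beta\rceil$, and choose any
$A\subseteq\F_q^{\,t}$ of size $P=\lceil q^\beta\rceil$. Let $G$ be the
disjoint union of $G(H,A)$ and a clique on $P$ vertices. Giving private colors
to the clique and using Lemma~\ref{lem:planes}, we get
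\[
h(G)\ \le\ P\chi(H)+(t+1)q^2+P\ \le\ (t+3)P\chi(H).
\]
Moreover $n=\Theta(Pq)=\Theta(q^{\beta+1})$ and
$m=\binom P2+O(Pq^2)=\Theta(q^{2\beta})$. The remaining two conditions follow
from $2\beta/(\beta+1)=\alpha$ and $\gamma(\beta+1)=1$.~\qed
\end{proof}

\section{Regular Graphs}

The reduction of Theorem~\ref{thm:hard} relies on a few hubs whose degree far
exceeds the average. In this section we show that some irregularity is
necessary: on regular graphs the threshold drops to $n^{1/4}$.

\begin{theorem}\label{thm:regalg}
If $G$ is regular, a harmonious coloring with at most $4n^{1/4}\lambda(G)$
colors can be found in polynomial time.
\end{theorem}

\begin{proof}
Here $m=n\Delta/2$, so the ratio of Theorem~\ref{thm:alg} is at most both
$9\sqrt\Delta$ and $\sqrt{2n/\Delta}$. It is therefore at most their geometric
mean, which is $3(2n)^{1/4}\le4n^{1/4}$.~\qed
\end{proof}

The matching lower bound needs a different construction. A regular bipartite
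graph has as many hubs as items, so the hubs can no longer have private colors.
We arrange that many of them can share a color, whichever coloring of $H$ is
used on the items.

\begin{theorem}\label{thm:reghard}
Let $0<\varepsilon<1/4$. Unless \textup{P${}={}$NP}, no polynomial-time
algorithm computes an $n^{1/4-\varepsilon}$-estimate on regular bipartite
graphs.
\end{theorem}

\begin{proof}
Let $H$ have $N$ vertices, and put $p=2N$ and $A=[p]^3$. We first define three
loopless multigraphs $M_1,M_2,M_3$ on the vertex set $[p]\times V(H)$. Each of
them has one edge between $(x,v)$ and $(x',v')$ whenever $x\ne x'$. In
addition, $M_1$ has:
\begin{itemize}
\item an edge between $(x,v)$ and $(x,v')$, for every $x\in[p]$ and every
$vv'\in E(H)$;
\item $s_v$ further parallel edges between $(x,v)$ and $(x+1,v)$, for every odd
$x\in[p]$ and every $v\in V(H)$, where
\[
s_v=2p^2-3(p-1)N-\deg_H(v)=2N^2+3N-\deg_H(v)>0.
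\]
\end{itemize}
Since $p$ is even, every vertex $(x,v)$ is incident with exactly $s_v$ edges of
the last kind.

The graph $G$ has the items $A\times V(H)$ on one side. On the other side it
has one hub for each edge of each $M_j$, and we call $j$ the \emph{type} of
that hub. A hub of type $j$ is adjacent to the item $(a,v)$ if and only if
$(a_j,v)$ is an end of the corresponding edge.

Each of the two ends contributes $p^2$ items, and these two sets are disjoint.
So every hub has degree $2p^2$. The degree of the item $(a,v)$ is
\[
\sum_{j=1}^3\deg_{M_j}(a_j,v)\ =\ 3(p-1)N+\deg_H(v)+s_v\ =\ 2p^2.
\]
Hence $G$ is regular and bipartite. Its two sides have equal size, so
$n=2p^3N=16N^4$.

If $a\ne a'$, then $a_j\ne a'_j$ for some $j$. An edge of $M_j$ between
$(a_j,v)$ and $(a'_j,v')$ then gives a common neighbor of $(a,v)$ and
$(a',v')$. If $vv'\in E(H)$, the edge of $M_1$ between $(a_1,v)$ and $(a_1,v')$
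gives a common neighbor of $(a,v)$ and $(a,v')$. Thus $G$ is an
$A$-replication of $H$.

We next bound $h(G)$. Let $c$ be an optimal proper coloring of $H$, and give
the item $(a,v)$ the color $(a,c(v))$. The \emph{support} of a hub whose edge
has ends $(x,v)$ and $(x',v')$ is the set $\{x,x'\}$. Every $M_j$ has maximum
degree at most $2p^2$, so each $x\in[p]$ lies in the support of at most
$2p^2N=p^3$ hubs of type $j$. We can therefore color the hubs of type $j$
greedily with $2p^3$ colors, so that hubs with intersecting supports have
different colors. We use a separate palette for each type, disjoint from the
colors of the items. The resulting coloring of $G$ is proper.

To see that it is harmonious, we recover an edge of $G$ from the colors of its
ends. The color of the item reveals $a$, and the color of the hub reveals its
type $j$. The support of the hub must contain $a_j$. Only one hub of the given
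color has this property, so the hub is determined. If its support has two
elements, the hub has exactly one neighbor in $\{a\}\times V(H)$. Otherwise it
has two, namely $(a,v)$ and $(a,v')$ with $vv'\in E(H)$, and these have
different colors. In both cases the item is determined as well.

It follows that
\[
h(G)\ \le\ p^3\chi(H)+6p^3\ \le\ 7|A|\chi(H).
\]
By Lemma~\ref{lem:rep}, an $n^{1/4-\varepsilon}$-estimate for $G$ approximates
$\chi(H)$ within $O(N^{1-4\varepsilon})$, and Theorem~\ref{thm:Z}
applies.~\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH00}
G.~Agnarsson, R.~Greenlaw, and M.~M. Halld\'orsson.
On powers of chordal graphs and their colorings.
\emph{Congressus Numerantium}, 144, 2000.

\bibitem{AIN07}
K.~Asdre, K.~Ioannidou, and S.~D. Nikolopoulos.
The harmonious coloring problem is NP-complete for interval and permutation
graphs.
\emph{Discrete Applied Mathematics}, 155, 2007.

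\bibitem{E97}
K.~Edwards.
The harmonious chromatic number of bounded degree graphs.
\emph{Journal of the London Mathematical Society}, 55, 1997.

\bibitem{E98}
K.~Edwards.
A new upper bound for the harmonious chromatic number.
\emph{Journal of Graph Theory}, 29(4):257--261, 1998.

\bibitem{EM94}
K.~Edwards and C.~McDiarmid.
New upper bounds on harmonious colorings.
\emph{Journal of Graph Theory}, 18, 1994.

\bibitem{EM95}
K.~Edwards and C.~McDiarmid.
The complexity of harmonious colouring for trees.
\emph{Discrete Applied Mathematics}, 57, 1995.

\bibitem{FK98}
U.~Feige and J.~Kilian.
Zero knowledge and the chromatic number.
\emph{Journal of Computer and System Sciences}, 57, 1998.

\bibitem{FHP82}
O.~Frank, F.~Harary, and M.~Plantholt.
The line-distinguishing chromatic number of a graph.
\emph{Ars Combinatoria}, 14, 1982.

\bibitem{HK83}
J.~E. Hopcroft and M.~S. Krishnamoorthy.
On the harmonious coloring of graphs.
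\emph{SIAM Journal on Algebraic and Discrete Methods}, 4, 1983.

\bibitem{KPPRT19}
S.~Kolay, R.~Pandurangan, F.~Panolan, V.~Raman, and P.~Tale.
Harmonious coloring: parameterized algorithms and upper bounds.
\emph{Theoretical Computer Science}, 772, 2019.

\bibitem{MOP24}
R.~Marinescu-Ghemeci, C.~Obreja, and A.~Popa.
Approximate and exact results for the harmonious chromatic number.
\emph{Discussiones Mathematicae Graph Theory}, 44, 2024.

\bibitem{M83}
S.~T. McCormick.
Optimal approximation of sparse Hessians and its equivalence to a graph
coloring problem.
\emph{Mathematical Programming}, 26, 1983.

\bibitem{ML91}
C.~McDiarmid and X.~Luo.
Upper bounds for harmonious colorings.
\emph{Journal of Graph Theory}, 15, 1991.

\bibitem{PPR83}
S.~Poljak, A.~Pultr, and V.~R\"odl.
On qualitatively independent partitions and related problems.
\emph{Discrete Applied Mathematics}, 6, 1983.

\bibitem{Z07}
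D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic
Number.
\emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
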